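\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\etal}{\textit{et al}.}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Improving the dilation of a metric graph to within $\eps k$ of optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $k$ edges may be added to a graph in a metric space in order to minimise its dilation. Gudmundsson and Wong approximate the optimum within a factor arbitrarily close to $k+1$, and ask whether a better factor is possible. We show that, for every fixed $\eps>0$, the factor $\max\{1,\eps k\}$ can be achieved in polynomial time. The algorithm works in any metric space, never exceeds the budget, and runs in $n^{O(\eps^{-1}\log \eps^{-1})}$ time. Under the Exponential Time Hypothesis, this exponent is optimal up to logarithmic factors, even when $k$ is much larger than $1/\eps$.
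\end{abstract}

\section{Introduction}

A \emph{metric graph} $G=(V,E)$ has as its vertices $n$ points of a metric space $(M,d_M)$, and each of its edges $uv$ has weight $d_M(u,v)$. Write $d_G$ for the shortest path distance in $G$. The \emph{dilation} of $G$ is the maximum of $d_G(u,v)/d_M(u,v)$ over all pairs of distinct vertices. We study how best to reduce the dilation of an existing network with a limited number of new edges, a question posed in the book of Narasimhan and Smid~\cite{NS}.

\begin{problem}\label{prob}
Given a metric graph $G$ and an integer $k\ge1$, find a set $S$ of at most $k$ edges for which $G+S$ has the smallest possible dilation. We denote this dilation by $t^*$.
\end{problem}

For $k=1$, efficient algorithms were given by Farshi~\etal~\cite{FGG} and Wulff-Nilsen~\cite{WN}. Exhaustive search takes $n^{O(k)}$ time. When $k$ is part of the input, the problem is NP-hard even if $G$ has no edges~\cite{GKKKM,GS}. Its parameterised complexity was studied by Banik~\etal~\cite{Banik}.

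Gudmundsson and Wong~\cite{GW} gave the first approximation algorithm for general $k$. It is based on the greedy spanner, has approximation factor $(1+\eps)(k+1)$, and runs in $O(n^3\log n)$ time. They proved that their analysis is tight, and asked for either a better factor or an inapproximability bound.

Later progress concerns variants and special cases. Buchin~\etal~\cite{BBGW} exceed the budget: for any $j\ge1$, they reach dilation $2jt^*$ with $O(k^{1+1/j})$ edges. Har-Peled and Robson~\cite{HR} give an $O(k)$-approximation for a version with average dilation. De Berg~\etal~\cite{dB} give an $\tilde O(n^{14/15})$-approximation for the minimum dilation tree in the Euclidean plane, where $G$ is empty and $k=n-1$. To our knowledge, the factor of~\cite{GW} is still the best published one for Problem~\ref{prob} itself.

We improve this factor by an arbitrarily large constant. For every $0<\eps\le1/2$, we compute a $\max\{1,\eps k\}$-approximation in $n^{O(\eps^{-1}\log\eps^{-1})}$ time (Theorem~\ref{thm:main}). The value of $\eps$ may depend on the input, so the result covers the whole range between the factor $O(k)$ and exact solutions. For example, it gives the factor $\max\{1,k/\log^c n\}$ in quasi-polynomial time, for any constant $c$.

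The reason behind the result is that a greedy solution is never many edges away from a much better one. In Section~\ref{sec:greedy}, we give the greedy algorithm $O(r)$ special vertices, which we call hubs. In Section~\ref{sec:exchange}, we prove that exchanging $O(r)$ edges of its output yields dilation $O((k/r)\log 2r)\cdot t^*$. In Section~\ref{sec:minimise}, we find the hubs and the exchange by enumeration. In Section~\ref{sec:lower}, we show that under the Exponential Time Hypothesis (ETH) the exponent cannot be $o(\eps^{-1})$, and that it cannot be $o(\eps^{-1}/\log\eps^{-1})$ even if only large values of $k$ are considered.

\section{The Greedy Construction with Hubs}\label{sec:greedy}

We assume that $t^*$ is finite, since otherwise every solution is optimal. Fix an optimal set $S$, and let $G^*=G+S$ and $d^*=d_{G^*}$. Until the end of Section~\ref{sec:exchange}, we also fix a real number $t\ge t^*$ and an integer $1\le r\le k$, and we put
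\[
\alpha=k/r,\qquad \beta=192\alpha,\qquad \tau(uv)=t\cdot d_M(u,v).
\]
We write $\|Y\|$ for the total length of a subgraph $Y$. Edges are regarded as line segments, so balls and portions of paths may contain parts of edges. For each pair $e=uv$, fix a shortest path $P_e$ from $u$ to $v$ in $G^*$. Then $\|P_e\|\le\tau(e)$.

It is convenient to overestimate the weights of new edges. A \emph{link} is a new edge $uv$ with any weight $w(uv)\ge d^*(u,v)$. Links may be parallel to other edges. Since $d_M\le d^*$, we have the following.

\begin{observation}\label{obs:link}
If $H$ is obtained from $G$ by adding links, then $d^*\le d_H$. Giving the links their true weights does not increase any distance in $H$.
\end{observation}

Our greedy algorithm differs from that of~\cite{GW} in two ways. It gives each new edge $e$ the weight $\tau(e)$, and it postpones every pair whose endpoints are both close to hubs.

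\begin{definition}\label{def:greedy}
Let $B$ be a set of pairs of vertices. Start with $A=\emptyset$ and $N_0=\emptyset$, and let $H$ denote the current graph $G+A$. Process the pairs $e=uv$ in a fixed order of non-decreasing length. If $e\in B$, first add $u$ and $v$ to the set $N_0$ of hubs. Then add $e$ to $A$, as a link of weight $\tau(e)$, if
\[
d_H(u,v)>\beta\tau(e)\qquad\text{and}\qquad \max\{d_H(u,N_0),\,d_H(v,N_0)\}>\beta\tau(e).
\]
\end{definition}

\begin{observation}\label{obs:greedy}
The final sets $A$ and $N_0$ have the following properties.
\begin{enumerate}
\item[(a)] Let $e=uv$ be any pair. In the graph $G+\{a\in A:\tau(a)\le\tau(e)\}$, either $u$ and $v$ are within distance $\beta\tau(e)$ of each other, or both are within distance $\beta\tau(e)$ of $N_0$.
\item[(b)] Every cycle of $G+A$ through an edge $a\in A$ is longer than $\beta\tau(a)$.
\end{enumerate}
\end{observation}

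Part (b) follows by considering the edge of the cycle that was added last.

To bound $|A|$, we use the linear algebra introduced for this problem in~\cite{GW}. For an edge set $Q$, let $\chi(Q)\in\mathbb F_2^S$ be the indicator vector of $Q\cap S$. For $a\in A$, let $\gamma_a$ be the cycle formed by $P_a$ and $a$, so that $\|\gamma_a\|\le2\tau(a)$. We write $\oplus$ for symmetric difference. The symmetric difference of a path with any number of cycles contains a path with the same endpoints, because these endpoints are its only vertices of odd degree.

\begin{lemma}\label{lem:greedy}
There is a set $B$ with $|B|\le r/24$ for which the vectors $\chi(P_a)$, $a\in A$, are linearly independent. In particular, $|A|\le k$.
\end{lemma}

\begin{proof}
We choose $B$ while the algorithm runs. Put $e$ in $B$ exactly when it would otherwise be added to $A$ and $\chi(P_e)$ is spanned by the vectors of the edges already in $A$. A pair in $B$ is never added to $A$, so the vectors stay independent.

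Let $e=uv$ be put in $B$, and consider $H$ and $N_0$ just before this step. We may assume that $d_H(u,N_0)>\beta\tau(e)$. Write $\chi(P_e)=\sum_{a\in I}\chi(P_a)$, where $I$ consists of earlier edges. The set $P_e\oplus\bigoplus_{a\in I}\gamma_a$ has no edge of $S$, so it contains a path from $u$ to $v$ in $H$. This path is longer than $\beta\tau(e)$. Let $\pi_e$ be its initial portion of length $\beta\tau(e)/2$.

The portions $\pi_e$, $e\in B$, are pairwise disjoint. Indeed, an earlier portion starts at a hub and has length at most $\beta\tau(e)/2$, so meeting it would give $d_H(u,N_0)\le\beta\tau(e)$.

Spread one unit of mass uniformly over each cycle $\gamma_a$, $a\in A$. Apart from length at most $\tau(e)$ on $P_e$, the portion $\pi_e$ lies on such cycles of length at most $2\tau(e)$. Its mass is therefore at least $(\beta/2-1)/2\ge\beta/8$. The total mass is at most $k$, so $|B|\le8k/\beta=r/24$.
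\end{proof}

From now on, $A$ and $N_0$ are the sets produced with this choice of $B$.

\section{The Exchange}\label{sec:exchange}

The postponed pairs need short paths between the hubs, but $A$ may already use the whole budget. We proceed in three steps. First, we commit to the greedy edges that are far from all hubs, and show that this costs only a constant factor in distances from hubs. Second, we connect the hubs with $O(r)$ links, each of which is paid for by an optimal edge. Third, we use these optimal edges to show that enough of the remaining greedy edges can be removed.

Everything in this section is an existence argument, so we may use $S$ freely.

\subsection{Near and far edges}

Fix an endpoint $u_a$ of each $a\in A$. Given a set $N$ of hubs, call $a$ \emph{near} if $d^*(u_a,N)\le2\alpha\tau(a)$, and \emph{far} otherwise. Say that $a$ \emph{sees} a point $p$ of $G^*$ if $d^*(u_a,p)\le\alpha\tau(a)$.

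Initially, let $N$ consist of $N_0$ and one arbitrary vertex. While some point is seen by more than $\alpha/2$ far edges, take the lightest such edge $b$ and add $u_b$ to $N$. All of these edges become near, so this happens at most $2k/\alpha=2r$ times. We fix the resulting set $N$. It has at most $4r$ hubs, and no point of $G^*$ is seen by more than $\alpha/2$ far edges.

\begin{lemma}\label{lem:sparse}
Let $Q$ be a path in $G^*$, and let $I$ be a non-empty set of far edges such that $Y=Q\cup\bigcup_{b\in I}P_b$ is connected. Put $L=\|Q\|+\sum_{b\in I}\tau(b)$. Then $L\le2\|Q\|$ or $L<\alpha\max_{b\in I}\tau(b)$.
\end{lemma}

\begin{proof}
Suppose that $L\ge\alpha\tau(b)$ for all $b\in I$. Since $\|Y\|\le L$, a closed walk that traverses each edge twice gives a $1$-Lipschitz map onto $Y$ from a circle of circumference $2L$. Each $b\in I$ sees the image of an arc of length $2\alpha\tau(b)$. Integrating over the circle gives $\sum_{b\in I}2\alpha\tau(b)\le 2L\cdot\alpha/2$. Hence $\sum_{b\in I}\tau(b)\le L/2$, and so $L\le2\|Q\|$.
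\end{proof}

Let $A_{\rm far}$ be the set of far edges. Choose $S'\subseteq S$ so that its unit vectors complete the vectors $\chi(P_b)$, $b\in A_{\rm far}$, to a basis of $\mathbb F_2^S$. Then
\begin{equation}\label{eq:budget}
|A_{\rm far}|+|S'|\le k.
\end{equation}
Define $G'=G+A_{\rm far}$, let $d'$ be the distance in $G'+S'$, and let $\delta(v)=d'(v,N)$.

\begin{lemma}\label{lem:commit}
The following hold.
\begin{enumerate}
\item[(a)] For every hub $h$ and every vertex $v$, we have $d'(h,v)\le3d^*(h,v)$.
\item[(b)] The endpoints of each near edge $a$ are joined in $G'+S'$ by a path $P'_a$ whose vertices $v$ satisfy $\delta(v)\le12\alpha\tau(a)$, and whose edges lie on cycles $\gamma_b$ with $b\in A$ and $\tau(b)\le2\tau(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a path in $G^*$. There is a set $I$ of far edges such that $\chi(Q)+\sum_{b\in I}\chi(P_b)$ is supported on $S'$. Then $Q\oplus\bigoplus_{b\in I}\gamma_b$ contains a path $Q'$ in $G'+S'$ with the same endpoints as $Q$. Define $Y$ and $L$ as in Lemma~\ref{lem:sparse}. Every vertex of $Q'$ lies in $Y$.

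The graph $Y$ is connected. Otherwise, the paths $P_b$ outside the component of $Q$ share no edge with that component, so their vectors alone sum to a vector supported on $S'$. This contradicts the choice of $S'$. By Lemma~\ref{lem:sparse}, either $L\le2\|Q\|$, which includes the case $I=\emptyset$, or $L<\alpha\tau(b)$ for the heaviest edge $b\in I$.

For (a), let $Q$ be a shortest path from $h$ to $v$. The second alternative would give $d^*(u_b,h)\le L<\alpha\tau(b)$, although $b$ is far. So $L\le2\|Q\|$, and $\|Q'\|\le\|Q\|+2\sum_{b\in I}\tau(b)\le3\|Q\|$.

For (b), let $Q=P_a$ and $P'_a=Q'$. The first alternative gives $L\le2\tau(a)$. The second gives
\[
2\alpha\tau(b)<d^*(u_b,N)\le L+2\alpha\tau(a)<\alpha\tau(b)+2\alpha\tau(a),
\]
so $\tau(b)<2\tau(a)$. In both cases, every edge of $I$ has weight at most $2\tau(a)$, and $L\le2\alpha\tau(a)$. Each vertex $v$ of $Y$ thus has $d^*(v,N)\le4\alpha\tau(a)$, and (a) gives the bound on $\delta(v)$.
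\end{proof}

\subsection{Connecting the hubs}

Fix a shortest path forest $\Phi$ of $G'+S'$ rooted at $N$. The \emph{head} of an edge of $S'\cap\Phi$ is its endpoint farther from $N$. Other edges have no head, and distinct edges have distinct heads. For a vertex $v\notin N$, the \emph{spoke} $e_v$ is a link of weight $\delta(v)$ from $v$ to the root of its tree.

We thin out the heads by the standard rule for centre problems with non-uniform radii (compare Plesn\'ik~\cite{Pl}). Start with $Z=\emptyset$, process the heads $v$ in order of non-decreasing $\delta(v)$, and add $v$ to $Z$ if $d_{G'}(v,N\cup Z)>44\delta(v)$. We call the elements of $Z$ \emph{centres}. For $z\in Z$, let $D_z$ be the ball of radius $22\delta(z)$ around $z$ in $G'$.

\begin{observation}\label{obs:centre}
The balls $D_z$ are pairwise disjoint and contain no hubs. In $G'$, every head $v$ is within distance $44\delta(v)$ of a hub or of a centre $z$ with $\delta(z)\le\delta(v)$.
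\end{observation}

Call an edge of $S'$ \emph{spare} unless it has a head that is a centre. There are $\sigma=|S'|-|Z|$ spare edges. If $\sigma$ is large, they can pay for direct links between hubs. The next lemma deals with small $\sigma$. It is a metric version of the usual deletion of vertices of degree one and suppression of vertices of degree two.

\begin{lemma}\label{lem:eliminate}
There are a set $Z'\subseteq Z$ with $|Z'|\le2\sigma$ and a set $F'$ of at most $|Z'|+\sigma$ links such that the graph $K=G'+F'+\{e_z:z\in Z\setminus Z'\}$ satisfies $d_K(u,v)\le2d'(u,v)$ for all $u,v\in N\cup Z'$.
\end{lemma}

\begin{proof}
Start with $Z'=Z$ and $F'=S'$, and let $K$ be defined by the current sets. The \emph{cost} of a walk in $K$ is its length, except that the parts of $G'$ inside the balls $D_z$, $z\in Z'$, count twice. We maintain the invariant that $|F'|\le|Z'|+\sigma$ and that any $u,v\in N\cup Z'$ are joined by a path of cost at most $2d'(u,v)$. This holds initially.

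Each link has two \emph{ends}, and we count ends separately even if they lie at the same vertex. Deleting the edges outside $G'$ from a simple path in $K$ splits it into \emph{segments}, some of which may be single vertices.

Suppose that for some $z\in Z'$ the ball $D_z$ contains at most two ends of links in $F'$. We show how to remove $z$ from $Z'$ and decrease $|F'|$ by one. Write $\delta=\delta(z)$, and note that no spoke of $K$ has an end in $D_z$. Let $\pi$ be a simple path of cost at most $2\delta$ from $z$ to the root of its tree. Its first segment cannot leave $D_z$, so it stops at an end $p_1$ of a link $f_1=p_1q_1\in F'$, with $d_{G'}(z,p_1)\le2\delta$.

Remove $z$ from $Z'$. This adds $e_z$ to $K$, and lowers the cost of every walk by its length inside $D_z$. The cycle formed by $\pi$ and $e_z$ provides a \emph{detour} from $p_1$ to $q_1$ that avoids $f_1$ and costs at most $3\delta-w(f_1)$. Let $Q$ be any simple path of the old graph between two vertices that remain in $N\cup Z'$. Its endpoints lie outside $D_z$. We change $F'$ and repair $Q$ so that its cost does not exceed its old cost.

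\emph{Case 1: no end other than $p_1$ is within distance $5\delta$ of $z$ in $G'$.} Delete $f_1$. If $Q$ uses $f_1$, its segment at $p_1$ has length at least $3\delta$ inside $D_z$. The saving on this segment pays for the detour.

\emph{Case 2: a second end $p_2$, of a link $f_2=p_2q_2$, is within distance $5\delta$ of $z$ in $G'$.} The path $\pi$ does not use $f_2$, since its segment at $p_2$ would have to stop outside $D_z$ and so be longer than $17\delta$. Hence $f_2\ne f_1$, and the detour avoids both links. Replace them by one link $f=q_1q_2$ of weight
\[
w(f)=w(f_1)+d_{G'}(p_1,p_2)+w(f_2)\le w(f_1)+7\delta+w(f_2).
\]
If a segment of $Q$ joins the end $p_1$ to the end $p_2$, replace $f_1$, this segment and $f_2$ by $f$. Otherwise, each of these two ends that $Q$ uses has its own segment, which stops outside $D_z$ and so saves at least $17\delta$. We replace $f_1$ by the detour. We replace $f_2$ by the walk from $p_2$ through $z$ to $p_1$, followed by the detour and by $f$. The latter costs at most $7\delta+3\delta-w(f_1)+w(f)\le w(f_2)+17\delta$, so the savings suffice.

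Repeat this step for as long as possible. Afterwards, each of the disjoint balls $D_z$, $z\in Z'$, contains at least three ends. Thus $3|Z'|\le2|F'|\le2|Z'|+2\sigma$, which gives $|Z'|\le2\sigma$.
\end{proof}

We also need the following result of Alth\"ofer~\etal~\cite{ADDJS}: every weighted graph on $q$ vertices has a subgraph with at most $3q$ edges that preserves all distances up to a factor $O(\log 2q)$. We call such a subgraph a \emph{sparse spanner}.

\begin{lemma}\label{lem:hubs}
There are a set $S_0\subseteq S'$ and a set $F_0$ of links, with $|F_0|\le|S_0|\le96r$, such that in $G'+F_0$:
\begin{enumerate}
\item[(a)] any two hubs $h,h'$ are at distance $O(\log2r)\cdot d^*(h,h')$, and
\item[(b)] every head $v$ of an edge in $S_0$ is within distance $46\delta(v)$ of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=3|N|\le12r$. By Lemma~\ref{lem:commit}(a), it suffices to prove (a) with $d'$ in place of $d^*$.

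Suppose that $\sigma\ge m$, and choose $m$ spare edges. By Observation~\ref{obs:centre}, each of their heads $v$ reaches $N$ within distance $45\delta(v)$ using $G'$ and at most one spoke of a centre. Let $Z''$ be the set of centres used in this way. Let $S_0$ consist of the chosen spare edges and the edges with heads in $Z''$. Let $F_0$ consist of the spokes of $Z''$ and a sparse spanner of the complete graph on $N$ with weights $d'$. Then $|F_0|\le|S_0|\le2m$, and (a) and (b) hold.

Now suppose that $\sigma<m$, and apply Lemma~\ref{lem:eliminate}. Every centre $z$ has $d_K(z,N)\le2\delta(z)$, so every head $v$ has $d_K(v,N)\le46\delta(v)$. Select a shortest path in $K$ to $N$ from each vertex of $Z'$ and from each head of a spare edge. These are at most $3\sigma$ paths, and each uses at most one spoke.

Next, form a graph on $N$ in which two hubs are adjacent if $K$ has a path between them with no hub in its interior. The weight of the edge is the length of the shortest such path. Distances in this graph agree with $d_K$. Take a sparse spanner, and select the paths that correspond to its edges. These are at most $m$ paths, and each uses at most two spokes.

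Let $Z''\subseteq Z\setminus Z'$ be the set of centres whose spokes lie on selected paths. Let $F_0$ consist of $F'$ and these spokes, and let $S_0$ consist of all spare edges and the edges with heads in $Z'\cup Z''$. The graph $G'+F_0$ contains all selected paths, so (a) and (b) hold. Finally,
\[
|F_0|\le\sigma+|Z'|+|Z''|=|S_0|\le\sigma+2\sigma+(3\sigma+2m)\le8m.\qedhere
\]
\end{proof}

\subsection{Making room for the new edges}

We now look for near edges that can be removed. The \emph{level} of a near edge $a$ is the integer $i$ with
\[
12\alpha\tau(a)\le2^i<24\alpha\tau(a).
\]
For $s\in S'$, let $\delta(s)$ be the larger value of $\delta$ at its endpoints. If $s\in\Phi$, let $W_s$ be the path in $\Phi$ from its head to $N$. Otherwise, let $W_s$ be the symmetric difference of $\{s\}$ and the paths in $\Phi$ from the endpoints of $s$ to $N$. The edges of $W_s$ in $G'$ have total length at most $\delta(s)$ in the first case, and at most $2\delta(s)$ in the second.

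\begin{definition}\label{def:U}
Given a set $S_1\subseteq S'$ and an integer $i$, let $U_i$ be the subgraph of $G+A$ formed by:
\begin{itemize}
\item the near edges $a$ of level at most $i$, and the edges of $G'$ on their paths $P'_a$, and
\item the edges of $G'$ in the sets $W_s$ with $s\in S_1$ and $\delta(s)\le2^i$.
\end{itemize}
Let $U_i^-$ be obtained from $U_i$ by deleting the near edges of level $i$ and keeping all vertices.
\end{definition}

The graphs $U_i$ grow with $i$, and are empty when $i$ is small enough. By Lemma~\ref{lem:commit}(b), every vertex $v$ of $U_i$ has $\delta(v)\le2^i$.

We want to cover the large components of these graphs by a few vertices that are well connected to the hubs. Connecting such a vertex enlarges $S_1$, and hence the graphs to be covered. The next lemma shows that this process stops quickly.

\begin{lemma}\label{lem:net}
There are a set $S_1$ with $S_0\subseteq S_1\subseteq S'$, a set of links $F_1\supseteq F_0$, and a vertex set $X$ containing $N$ and all heads of edges in $S_1$, such that $|F_1|\le|S_1|\le300r$ and:
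\begin{enumerate}
\item[(a)] in $G'+F_1$, every $x\in X$ is within distance $46\delta(x)$ of $N$;
\item[(b)] for every $i$ and $Y\in\{U_i^-,U_i\}$, each component of $Y$ that misses $X$ has length at most $8\cdot2^i$, and each vertex $v$ of any other component has $d_Y(v,X)\le16\cdot2^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $S_1=S_0$ and $F_1=F_0$, and let $X$ consist of $N$ and the heads of edges in $S_0$. While (b) fails, there are $i$, $Y\in\{U_i^-,U_i\}$ and a vertex $v$ with $d_Y(v,X)>16\cdot2^i$ whose component in $Y$ is longer than $8\cdot2^i$. Add $v$ to $X$. If the path in $\Phi$ from $v$ to $N$ contains an edge of $S'$, let $s$ be the first one. If $s\notin S_1$, add $s$ to $S_1$, its head to $X$, and the spoke of its head to $F_1$.

The path in $\Phi$ from $v$ to that head, or to $N$ if $s$ does not exist, lies in $G'$. Its length is the amount by which $\delta$ decreases along it. So (a) is preserved, as is $|F_1|\le|S_1|$. The process stops because $X$ grows. Let $\nu$ be the number of steps.

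Assign to each step the ball of radius $8\cdot2^i$ around $v$ in the current graph $Y$. This ball has length at least $8\cdot2^i$. The graphs only grow, so the balls assigned for the same $i$ and the same choice between $U_i^-$ and $U_i$ are disjoint. In terms of the final graphs, this gives
\[
\nu\le\frac14\sum_i 2^{-i}\|U_i\|.
\]
By Lemma~\ref{lem:commit}(b), the edges in the first item of Definition~\ref{def:U} lie on cycles $\gamma_b$ with $6\alpha\tau(b)\le2^i$. Summing a geometric series, each $b\in A$ contributes at most $2\|\gamma_b\|/(6\alpha\tau(b))\le1/\alpha$ to $\sum_i2^{-i}\|U_i\|$. In the same way, each $s\in S_0$ contributes at most $4$. Each $s\in S_1\setminus S_0$ lies in $\Phi$ and contributes at most $2$. Therefore $4\nu\le r+4|S_0|+2\nu$, and $|S_1|\le|S_0|+\nu\le3|S_0|+r/2\le300r$.
\end{proof}

Fix the sets from Lemma~\ref{lem:net}. For each $i$, form a multigraph $\Gamma_i$ whose edges are the near edges of level $i$. It has one node for each component of $U_i^-$ that misses $X$, and a single \emph{root} node for all components that meet $X$.

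A component of $\Gamma_i$ without the root is a tree. Otherwise, Lemma~\ref{lem:net}(b) would give a cycle in $U_i$ through an edge $a$ of level $i$, of length at most $8\cdot2^i<\beta\tau(a)$. This contradicts Observation~\ref{obs:greedy}(b).

Now let $C$ be a non-root node in the component of the root. Let $v_C$ be a vertex of $C$ that is closest to $X$ in $U_i$, and let $a_C$ be the first edge of a shortest path in $U_i$ from $v_C$ to $X$. This edge leads to a vertex strictly closer to $X$, so it leaves $C$ and is an edge of $\Gamma_i$. For the same reason, the edges $a_C$ form a spanning tree of the component of the root. We call the other edges of this component \emph{surplus}. The non-surplus edges of each $\Gamma_i$ form a forest.

\begin{lemma}\label{lem:count}
If there are $\mu$ surplus edges over all levels, then $|A|-\mu+|S_1|\le k$.
\end{lemma}

\begin{proof}
Consider the vectors $\chi(P'_a)$ of the non-surplus near edges, together with the vectors $\chi(W_s)$, $s\in S_1$. All are supported on $S'$. By~\eqref{eq:budget}, it suffices to show that they are linearly independent. Suppose that
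\[
\sum_{a\in I}\chi(P'_a)=\sum_{s\in J}\chi(W_s),
\]
where $I$ and $J$ are not both empty.

Order $S'$ by non-decreasing $\delta(s)$, placing edges of $\Phi$ first in case of ties. Then $s$ is the last edge of $W_s\cap S'$ in this order. If $J\neq\emptyset$, its last edge therefore appears on the right-hand side, and so lies on a path $P'_a$ with $a\in I$. It follows that $I\ne\emptyset$ in all cases. It also follows that $\delta(s)\le2^i$ for all $s\in J$, where $i$ is the highest level in $I$.

Consider the edge set
\[
I\oplus\bigoplus_{a\in I}P'_a\oplus\bigoplus_{s\in J}W_s.
\]
It has no edge of $S'$, so it lies in $U_i$. Its near edges are exactly those of $I$. Its vertices of odd degree are hubs or heads of edges in $J$, and so belong to $X$. Hence every non-root node of $\Gamma_i$ has even degree with respect to the edges of $I$ of level $i$. But these edges form a non-empty forest, which has at least two leaves. This is a contradiction.
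\end{proof}

\begin{definition}\label{def:exchange}
Start from $G+A+F_1$, and remove any $\min\{\mu,|S_1|\}$ surplus edges. For every non-root node $C$ of any $\Gamma_i$ that is incident to one of these edges, also remove $a_C$ and add the spoke of $v_C$. Call the resulting graph $\widehat G$.
\end{definition}

At most $900r$ edges of $A$ are removed, and at most $900r$ links are added to $G+A$. Only near edges are removed, so $\widehat G$ contains $G'+F_1$. The number of links in $\widehat G$ is at most $|A|+|S_1|-\min\{\mu,|S_1|\}$. By Lemmas~\ref{lem:greedy} and~\ref{lem:count}, this is at most $k$.

\subsection{Bounding the dilation}

A path of $G+A$ may contain many removed edges. We will reroute it through the hubs only once, from its first removed edge to its last. For this we need the following bound.

\begin{lemma}\label{lem:reach}
In $\widehat G$, both endpoints of every removed edge $a$ are within distance $10\beta\tau(a)$ of $N$.
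\end{lemma}

\begin{proof}
We prove by induction on $i$ that $d_{\widehat G}(v,N)\le78\cdot2^i$ for every vertex $v$ in a component of $U_i$ that meets $X$. A removed edge $a$ of level $i$ lies in such a component, and $78\cdot2^i<78\cdot24\alpha\tau(a)\le10\beta\tau(a)$, so the lemma follows.

The claim is vacuous for small $i$. For the inductive step, call a vertex of $U_i$ \emph{safe} if it is within distance $46\cdot2^i$ of $N$ in $\widehat G$. Since $\delta\le2^i$ on $U_i$, its vertices in $X$ are safe, and so are its vertices that received a spoke in Definition~\ref{def:exchange}. Endpoints of removed edges of level less than $i$ are safe by induction. It suffices to reach a safe vertex from $v$ within distance $32\cdot2^i$ in $\widehat G$.

Follow a shortest path in $U_i$ from $v$ to $X$. It has length at most $16\cdot2^i$. We are done unless, before reaching a safe vertex, we come to a vertex $y$ whose next edge is a removed edge of level $i$. Let $C$ be the component of $U_i^-$ containing $y$.

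We claim that $C$ meets $X$ or $v_C$ received a spoke. If the removed edge is surplus, this holds by Definition~\ref{def:exchange}. Otherwise the edge is $a_{C'}$ for some node $C'$. Our path moves towards $X$, so it enters $a_{C'}$ at $v_{C'}$. Thus $C=C'$, which proves the claim.

By Lemma~\ref{lem:net}(b), there is now a path of length at most $16\cdot2^i$ in $U_i^-$ from $y$ to a safe vertex. Any removed edge on it has level less than $i$, and hence has safe endpoints. So the path lies in $\widehat G$ up to its first safe vertex.
\end{proof}

\begin{theorem}\label{thm:exchange}
Let $t\ge t^*$ and $1\le r\le k$. There is a set $B$ of at most $r$ pairs for which the output $A$ of Definition~\ref{def:greedy} has the following property. By removing at most $900r$ edges from $A$ and adding at most $900r$ edges, one obtains a set of at most $k$ edges whose addition to $G$ gives dilation $O((k/r)\log2r)\cdot t$.
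\end{theorem}

\begin{proof}
It remains to bound the dilation of $\widehat G$. Let $e=uv$ be any pair, and apply Observation~\ref{obs:greedy}(a). If it provides a path from $u$ to $v$ without removed edges, then $d_{\widehat G}(u,v)\le\beta\tau(e)$.

Otherwise, from each of $u$ and $v$ we can walk in $\widehat G$, for distance at most $\beta\tau(e)$, to a hub or to an endpoint of a removed edge $a$ with $\tau(a)\le\tau(e)$. By Lemma~\ref{lem:reach}, there are hubs $h$ and $h'$ with $d_{\widehat G}(u,h),\,d_{\widehat G}(v,h')\le11\beta\tau(e)$. Observation~\ref{obs:link} gives $d^*(h,h')\le(22\beta+1)\tau(e)$. By Lemma~\ref{lem:hubs}(a),
\[
d_{\widehat G}(u,v)\le22\beta\tau(e)+O(\log2r)\cdot d^*(h,h')=O(\alpha\log2r)\cdot t\cdot d_M(u,v).
\]
By Observation~\ref{obs:link}, the bound persists when the links are given their true weights.
\end{proof}

\section{Minimising the Dilation by Enumeration}\label{sec:minimise}

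To apply Theorem~\ref{thm:exchange}, we need a value $t$ close to $t^*$. We use an observation from~\cite{GW}. Let $uv$ attain the dilation of $G^*$, let $pq$ be a longest edge of $P_{uv}$, and put $\theta=d_M(p,q)/d_M(u,v)$. Then $\theta\le t^*\le n\theta$. So the interval $[t^*,2t^*]$ contains one of the $O(n^4\log n)$ numbers of the form $2^j\theta$, where $\theta$ is a ratio of two distances and $0\le j\le\lceil\log_2n\rceil$.

The algorithm tries each of these numbers as $t$, and each set $B$ of at most $r$ pairs, and runs the construction of Definition~\ref{def:greedy}. It then tries all ways of removing at most $900r$ edges from $A$ and adding at most $900r$ edges. Among the resulting sets of size at most $k$, it returns one that gives the smallest dilation under the true weights. There are $n^{O(r)}$ trials, and each takes polynomial time. Theorem~\ref{thm:exchange} yields:

\begin{theorem}\label{thm:tradeoff}
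For every integer $1\le r\le k$, an $O((k/r)\log2r)$-approximation for Problem~\ref{prob} can be computed deterministically in $n^{O(r)}$ time. The hidden constants are absolute.
\end{theorem}

Given $0<\eps\le1/2$, put $r=\lceil c\,\eps^{-1}\log\eps^{-1}\rceil$ for a sufficiently large absolute constant $c$. If $r\le k$, the factor in Theorem~\ref{thm:tradeoff} is at most $\eps k$. If $r>k$, exhaustive search finds an optimal solution in $n^{O(r)}$ time. This proves our main result.

\begin{theorem}\label{thm:main}
Given a metric graph $G$, an integer $k\ge1$ and $0<\eps\le1/2$, one can compute in $n^{O(\eps^{-1}\log\eps^{-1})}$ time a set of at most $k$ edges whose addition to $G$ gives dilation at most $\max\{1,\eps k\}\cdot t^*$.
\end{theorem}

\section{Lower Bounds on the Exponent}\label{sec:lower}

For $\eps=1/k$, Theorem~\ref{thm:main} gives an optimal solution. This already limits the exponent.

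\begin{observation}\label{obs:exact}
Under ETH, the running time in Theorem~\ref{thm:main} cannot be improved to $n^{o(1/\eps)}$.
\end{observation}

\begin{proof}
Under ETH, one cannot decide in $n^{o(k)}$ time whether a graph has a dominating set of size $k$~\cite{CHKX}. Given such an instance, let $G$ contain its vertices, a root $o$, and $2k+1$ pairs $u_j,u'_j$ for each original vertex $u$. Join $u_j$ to all vertices in the closed neighbourhood of $u$, and join $u'_j$ to $o$. With $n$ the number of vertices of $G$, let $d_M(u_j,u'_j)=1/n$, and let all other distances be $1$.

Joining a dominating set to $o$ gives dilation at most $3n$. Conversely, suppose that $k$ new edges give dilation at most $3n$. For each $u$, some pair $u_j,u'_j$ touches no new edge. A path of length at most $3$ between this pair must use a new edge from the closed neighbourhood of $u$ to $o$. So the original vertices joined to $o$ form a dominating set.
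\end{proof}

We now show that a nearly linear exponent is needed even for large $k$. An instance of 2-CSP consists of a graph whose vertices are variables, an alphabet $\Sigma$, and a relation $R_{vw}\subseteq\Sigma^2$ for each of its $q$ edges. It is satisfiable if there are values $a_v\in\Sigma$ with $(a_v,a_w)\in R_{vw}$ for every edge. Marx~\cite{Marx} proved that, under ETH, satisfiability cannot be decided in $f(q)|\Sigma|^{o(q/\log q)}$ time for any computable $f$; see also~\cite{KMPS}. We may assume that the relations are non-empty and that the graph is simple. By adding $O(q)$ trivial constraints along a Hamiltonian cycle, we may assume that it is $2$-connected.

Fix an integer $g\ge10$ and put $L=30g$. Let $T$ be obtained by replacing every edge of the constraint graph by a path of $L$ unit edges. Put $k=|V(T)|$, so that $g\le k\le qL$. The graph $G$ has unit edges and the following $k+1$ components.
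\begin{itemize}
\item The \emph{host} $W$ has a vertex $(v,a)$ for each variable $v$ and each $a\in\Sigma$. For $(a,b)\in R_{vw}$, a \emph{constraint path} of $L$ edges joins $(v,a)$ to $(w,b)$. For $a\ne b$, a \emph{padding path} of $L$ edges joins $(v,a)$ to $(v,b)$.
\item For each $x\in V(T)$ there is a star with centre $x$, and with a leaf $(x,e)$ for each edge $e$ of $T$ at $x$.
\end{itemize}
Let $n$ be the number of vertices of $G$. Define a projection $\rho$ onto $T$ as follows. It maps each constraint path isometrically onto the corresponding path of $T$, the vertices $(v,a)$ and their padding paths to $v$, the centre $x$ to $x$, and the leaf $(x,e)$ to the midpoint of $e$.

The metric $d_M$ is the shortest path metric of $G$ with two kinds of auxiliary edges. For each edge $e=xy$ of $T$, an edge of weight $1/n$ joins the \emph{critical pair} $(x,e),(y,e)$. For each vertex $p$ on a constraint path, a \emph{rung} of weight $1$ joins $p$ to the centre $\rho(p)$. The critical pairs are disjoint, so all other pairs are at distance at least $1$, and $G$ is a metric graph. Checking each kind of edge shows that $d_T(\rho(p),\rho(p'))\le d_M(p,p')$ for all $p,p'$.

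\begin{lemma}\label{lem:gap}
If the instance is satisfiable, then $t^*\le5n$. If $t^*\le(g-1)n$, then the instance is satisfiable.
\end{lemma}

\begin{proof}
A satisfying assignment selects a copy of $T$ in $W$. Add the $k$ rungs at this copy. The graph becomes connected and has only unit edges, and every critical pair is at distance at most $5$. Hence $t^*\le5n$.

Conversely, suppose that at most $k$ new edges give dilation at most $(g-1)n$. For each edge of $T$, fix a simple \emph{critical path} of length at most $g-1$ joining its critical pair. If a critical path visits the stars of $x$ and $y$, then $d_T(x,y)\le g$.

The new edges form a tree on the components of $G$, which we root at $W$. Let $T_x$ be the set of centres in the subtree of the star of $x$. Let $T(x,s)$ be the set of vertices within distance $s$ of $x$ in $T$. We claim that $T_x\subseteq T(x,g)$.

If an edge of $T$ has exactly one endpoint in $T_x$, its critical path uses the parent edge of $x$, so both endpoints lie in $T(x,g)$. Since the constraint graph is $2$-connected, $T-T(x,g)$ is connected. Its vertices are therefore either all in $T_x$ or all outside $T_x$. Now argue by induction from the leaves. For a child $y$ of $x$, the set $T_y\subseteq T(y,g)$ is a proper subset of $V(T)$. Thus some critical path uses the parent edge of $y$, and $d_T(x,y)\le g$. Hence $T_x\subseteq T(x,2g)\ne V(T)$, which excludes the first option and proves the claim.

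Let $\phi(x)$ be the vertex of $W$ at which the branch containing $x$ is attached, and let $y$ be the centre of the top star of that branch. By the claim, the parent edge of $y$ lies on a critical path, and $d_M(x,y)\le3d_T(x,y)\le3g$. So $d_M(x,\phi(x))\le3g+1+(g-1)=4g$. On a shortest path from $\phi(x)$ to $x$ in the graph defining $d_M$, let $\psi(x)$ be the vertex of $W$ at the first rung. Then $\psi(x)$ lies on a constraint path, and
\[
d_W(\phi(x),\psi(x))\le4g,\qquad d_T(\rho(\psi(x)),x)\le4g.
\]
For adjacent $x,x'$ in $T$, their critical path shows that $d_W(\phi(x),\phi(x'))\le g$. Hence $d_W(\psi(x),\psi(x'))\le9g$.

For each variable $v$, the vertex $\psi(v)$ is within distance $4g$ of an end $(v,a_v)$ of its constraint path. We show that the values $a_v$ satisfy every constraint $vw$. Let $v=x_0,\dots,x_L=w$ be the corresponding path of $T$. Form a walk by joining consecutive terms of
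\[
(v,a_v),\ \psi(x_0),\ \dots,\ \psi(x_L),\ (w,a_w)
\]
with shortest paths in $W$. Each piece has length at most $9g<L$, so it uses no padding edge. A piece with endpoint $\psi(x_j)$ projects to within $13g<L/2$ of $x_j$. Thus the walk never crosses the midpoint of a path belonging to another constraint, and all its visits to vertices $(v,\cdot)$ precede all its visits to vertices $(w,\cdot)$. It therefore fully traverses exactly one constraint path, which runs from $(v,a_v)$ to $(w,a_w)$. Hence $(a_v,a_w)\in R_{vw}$.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume ETH, and let $f$ and $h$ be computable functions. No algorithm, given an integer $p\ge2$ and an instance of Problem~\ref{prob} with $k\ge h(p)$, computes a $\max\{1,k/p\}$-approximation in $f(k,p)\cdot n^{o(p/\log p)}$ time.
\end{theorem}

\begin{proof}
Apply the construction with $p=300q$ and $g=\max\{10,h(p)\}$. Then $k\ge h(p)$ and $\max\{1,k/p\}\le g/10$. By Lemma~\ref{lem:gap}, the algorithm reaches dilation at most $gn/2\le(g-1)n$ if the instance is satisfiable, and cannot do so otherwise. We have $n=O(gq|\Sigma|^2)$, and $g$, $k$ and $p$ are bounded by computable functions of $q$. The resulting running time contradicts the theorem of Marx.
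\end{proof}

\section{Concluding Remarks}

We have shown that Problem~\ref{prob} can be approximated in polynomial time within any constant fraction of $k$, without restricting the metric or exceeding the budget. This answers the question of~\cite{GW} about a better factor. The algorithm is much slower than theirs, and we have made no attempt to optimise its constants.

We have not determined the exact exponent. Our bound $O(\eps^{-1}\log\eps^{-1})$ is one logarithmic factor above Observation~\ref{obs:exact}, and two above Theorem~\ref{thm:lower}. Its logarithm comes only from the sparse spanner in Lemma~\ref{lem:hubs}. It remains open whether $n^{O(1/\eps)}$ time suffices.

\begin{thebibliography}{99}

\bibitem{ADDJS}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete \& Computational Geometry}, 9, 1993.

\bibitem{Banik}
A.~Banik, F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Jana, and S.~Saurabh.
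Multivariate exploration of metric dilation.
In \emph{STACS}, 2025. arXiv:2501.04555.

\bibitem{BBGW}
K.~Buchin, M.~Buchin, J.~Gudmundsson, and S.~Wong.
Bicriteria approximation for minimum dilation graph augmentation.
In \emph{ESA}, 2024. arXiv:2407.04614.

\bibitem{CHKX}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia.
Strong computational lower bounds via parameterized complexity.
\emph{Journal of Computer and System Sciences}, 72(8), 2006.

\bibitem{dB}
S.~de Berg, J.~Conradi, P.~Kramer, A.~Nusser, and S.~Wong.
A sublinear approximation algorithm for minimum dilation trees in the plane.
arXiv:2609.08990, 2026.

\bibitem{FGG}
M.~Farshi, P.~Giannopoulos, and J.~Gudmundsson.
Improving the stretch factor of a geometric network by edge augmentation.
\emph{SIAM Journal on Computing}, 38(1), 2008.

\bibitem{GKKKM}
P.~Giannopoulos, R.~Klein, C.~Knauer, M.~Kutz, and D.~Marx.
Computing geometric minimum-dilation graphs is NP-hard.
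\emph{International Journal of Computational Geometry \& Applications}, 20(2), 2010.

\bibitem{GS}
J.~Gudmundsson and M.~Smid.
On spanners of geometric graphs.
\emph{International Journal of Foundations of Computer Science}, 20(1), 2009.

\bibitem{GW}
J.~Gudmundsson and S.~Wong.
Improving the dilation of a metric graph by adding edges.
\emph{ACM Transactions on Algorithms}, 2022. arXiv:2007.12350.

\bibitem{HR}
S.~Har-Peled and E.~W. Robson.
Improving the average dilation of a metric graph by adding edges.
arXiv:2506.04246, 2025.

\bibitem{KMPS}
Karthik C.~S., D.~Marx, M.~Pilipczuk, and U.~Souza.
Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof.
In \emph{SOSA}, 2024. arXiv:2311.05913.

\bibitem{Marx}
D.~Marx.
Can you beat treewidth?
\emph{Theory of Computing}, 6:85--112, 2010.

\bibitem{NS}
G.~Narasimhan and M.~Smid.
\emph{Geometric Spanner Networks}.
Cambridge University Press, 2007.

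\bibitem{Pl}
J.~Plesn\'ik.
A heuristic for the $p$-center problem in graphs.
\emph{Discrete Applied Mathematics}, 17(3), 1987.

\bibitem{WN}
C.~Wulff-Nilsen.
Computing the dilation of edge-augmented graphs in metric spaces.
\emph{Computational Geometry}, 43(2), 2010.

\end{thebibliography}

\end{document}
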